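\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\nd{\noindent}
\def\bull{\hfill$\Box$\medskip}

\title{Which Morse complexes occur on a manifold with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Morse function on a compact manifold with boundary determines chain complexes generated by its interior and boundary critical points. We prove a converse in high dimension, when the manifold and its boundary are simply connected. Given a germ along the boundary which is ordered by the index, every algebraically admissible complex, without interior generators in the extreme degrees, comes from an extension of that germ. This gives explicit answers to Arnold's extension problem. We also determine all possible numbers of interior, Neumann and Dirichlet critical points of each index.
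\end{abstract}
\maketitle

\section{Introduction}

Throughout, $M$ is a compact connected smooth $n$-manifold and $\partial M\neq\emptyset$. We call $f:M\to\R$ a Morse function if $df$ has no zero on $\partial M$, and if $f|int(M)$ and $f|\partial M$ have only non-degenerate critical points. Points of both kinds are called critical points of $f$. Their values are assumed distinct, which a small perturbation ensures. A critical point on the boundary has type $N$ (Neumann) if $f$ increases as one enters $M$ there, and type $D$ (Dirichlet) otherwise. We write $M^a=\{f\le a\}$.

F. Laudenbach \cite{L1} proved that the interior points and the points of type $N$ generate a complex with homology $H_*(M;\Z)$. Using type $D$ instead gives the relative theory. The resulting inequalities go back to Morse and Van Schaack \cite{MVS}. Later, P. Pushkar \cite{Pu} and Laudenbach \cite{L2} put these complexes and the Morse complex of the boundary into a single pair of complexes, and products were added in \cite{AL}. These results go from a function to an algebraic object. Our subject is the opposite direction: which objects, and which numbers of critical points, are realized?

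When the germ of $f$ along $\partial M$ is prescribed, this is Arnold's problem on the critical points of an extension (\cite{A}, Problem 1981-8). Lower bounds using field coefficients are due to S. Barannikov \cite{Ba} for the ball and to Pushkar \cite{Pu} in general. The existence results known to us concern extensions with no interior critical point. They are those of Blank--Laudenbach \cite{BL} and Curley \cite{Cu} for $n=2$ and $n=3$, and those of V. Seigneur \cite{Se}, which are the closest to ours. Seigneur gives a necessary condition over $\Z$ for a non-critical extension to the ball. He shows that it is not sufficient in general, but that for $n\ge7$, with restrictions on the extreme indices, it becomes so after ordering the germ by the index. For certain germs with only two intermediate indices, he turns it into a congruence. We shall allow any simply connected manifold with simply connected boundary, and any number of interior critical points.

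We keep the notation of \cite{L1}:
\begin{itemize}
\item $C_k$ is the set of interior critical points of index $k$;
\item $N_k$ is the set of points of type $N$ with index $k$ on $\partial M$;
\item $D_k$ is the set of points of type $D$ with index $k-1$ on $\partial M$.
\end{itemize}

Consider the germ along $\partial M$ of a Morse function, and its restriction $g$ to $\partial M$. Let $E$ be the Morse complex of $g$ for some Morse--Smale pseudo-gradient, and let $S(\cdot)$ denote integral singular chains. The unstable manifolds give a chain map $e:E\to S(\partial M)$. All that we use about $(E,e)$ is the following: for every regular value $a$, the critical points below $a$ span a subcomplex, which $e$ maps quasi-isomorphically to $S(\{g\le a\})$.

An {\it algebraic extension} of the germ is a free complex $K$ containing $E$ as a subcomplex, with the following properties.
\begin{itemize}
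\item[a)] $K$ has a basis made of the critical points of $g$, a {\it companion} $p^+$ of degree $k$ for each $p\in D_k$, and a finite set $C$ with degrees in $[0,n]$.
\item[b)] For $p$ of type $D$, the chain $\partial p^+-p$ is a combination of critical points of $g$ below $p$ and of generators outside $E$.
\item[c)] The map $e$ extends to a quasi-isomorphism $e:K\to S(M)$.
\end{itemize}
By b), the chains $p^+,\partial p^+$ span an acyclic subcomplex, and the quotient $K^N$ is free on $C\cup N_*$. The quotient $K^D=K/E$ has a basis indexed by $C\cup D_*$. They compute $H_*(M)$ and $H_*(M,\partial M)$, and are the counterparts of the two complexes of \cite{L1}.

Let $f$ extend the germ. We say that $K$ is a {\it model} of $f$ if $C$ is the set of interior critical points, graded by the index, and if the extension in c) can be chosen as follows. For every regular value $a$, the generators below $a$ span a subcomplex $K^a$, which $e$ maps quasi-isomorphically to $S(M^a)$. Here $p^+$ is given the value $g(p)$. Every Morse function has a model (\cite{Pu}; see \ref{models}).

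We call the germ {\it ordered} if:
\begin{itemize}
\item $g$ has a single local minimum, of type $N$, and a single local maximum, of type $D$;
\item $g$ has no critical point of index $1$ or $n-2$;
\item points of smaller index have smaller values.
\end{itemize}
It is {\it well ordered} if moreover, in each index, the points of type $N$ lie below those of type $D$.

\medskip
\nd{\bf Theorem A.} {\it Let $n\ge6$, let $M$ and $\partial M$ be simply connected, and consider an ordered germ along $\partial M$.

{\rm 1)} Every algebraic extension in which $C$ has degrees in $[2,n-2]$ is a model of a Morse function extending the germ.

{\rm 2)} Given $c_0,\dots,c_n$, there is a Morse extension with $|C_k|=c_k$ for all $k$ if and only if there is an algebraic extension in which $C$ has $c_k$ elements of degree $k$ for all $k$.}
\medskip

The case where $M$ is a ball, $n\geq 7$ and $C=\emptyset$ is essentially Seigneur's existence theorem. For well ordered germs, the algebraic problem can be solved almost entirely by inequalities. For a prime $\ell$, let $\nu_k(\ell)$ be the dimension of the space of cycles of $E\otimes\F_\ell$ which are combinations of points of $N_k$ and vanish in $H_k(M;\F_\ell)$. Set
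$$r_k(\ell)=\sum_{i\le k}(-1)^{k-i}\bigl(c_i+|N_i|-\dim H_i(M;\F_\ell)\bigr).$$
Let $\gamma_k:\Z N_k\to\Z D_k$ be the corresponding block of the differential of $E$. Let $d_k$ be the greatest common divisor of its entries, with $d_k=0$ if $\gamma_k=0$.

\medskip
\nd{\bf Corollary A.} {\it In Theorem A, assume that the germ is well ordered. The numbers $c_k=|C_k|$ of any Morse extension satisfy, for every prime $\ell$,
\begin{equation}\label{ineq}
r_k(\ell)\ge\nu_k(\ell)\quad(0\le k<n),\qquad r_n(\ell)=0 .
\end{equation}
Conversely, every solution of \eqref{ineq} in non-negative integers is realized by a Morse extension, provided that $c_k\ge1$ whenever $d_k\ge2$.

Hence the least number of interior critical points of a Morse extension exceeds the minimum of $\sum c_k$ over these solutions by at most $n-4$. The two numbers are equal if every $d_k$ is $0$ or $1$.}
\medskip

The proviso cannot be dropped (see \ref{examples}). When it fails, we have only the criterion of Theorem A.

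We now let the germ vary. Give the points of $D_k$, $C_k$, $N_k$ the respective {\it weights} $3k-1$, $3k$, $3k+1$. Let $m_j$ be the number of critical points of weight $j$, and set
$$\mathcal M_f(T)=\sum_{j=0}^{3n}m_jT^j .$$
Write the integral homology sequence of the pair as $\cdots\to L_j\to L_{j-1}\to\cdots$, where
$$L_{3k-1}=H_k(M,\partial M),\qquad L_{3k}=H_k(M),\qquad L_{3k+1}=H_k(\partial M).$$
Let $b_j$ be the rank of $L_j$, and $\tau_j$ the least number of generators of its torsion subgroup. Define $\mathcal P(T)=\sum\mu_jT^j$ by $\mu_j=0$ for $j\le0$ and
\begin{equation}\label{mu}
\mu_j+\mu_{j+1}=b_j+\tau_j+\tau_{j-3}.
\end{equation}

\medskip
\nd{\bf Theorem B.} {\it Let $n\ge7$, and let $M$ and $\partial M$ be simply connected. A polynomial $\mathcal M$ of degree at most $3n$, with non-negative integer coefficients, equals $\mathcal M_f$ for some Morse function $f$ if and only if
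$$\mathcal M(T)-\mathcal P(T)=(1-T+T^2)\,Q(T),$$
where $Q$ is a polynomial with non-negative coefficients. The case $Q=0$ occurs.}

\medskip
\nd{\bf Corollary B.} {\it Under the same assumptions, the only constraints on the numbers $|C_k|,|N_k|,|D_k|$ are the Morse relations, over all the fields $\F_\ell$, for $M$, for $(M,\partial M)$ and for $\partial M$. One function minimizes the ranks of the three complexes in all degrees at once. The least total number of critical points is $\frac12\sum_j(b_j+2\tau_j)$.}
\medskip

The necessity in Theorem B is a rewriting of classical inequalities, with torsion counted as by Pitcher \cite{Pi}. The content lies in the sufficiency, which is the analogue of Smale's theorem on minimal functions \cite{Sm}. Minimal functions on manifolds with boundary were also studied by B. Hajduk \cite{Ha}. We have not been able to consult that paper, and the minimality assertions above may overlap with it. The general method, attaching cells one at a time and then realizing them by handles, is that of Smale \cite{Sm} and Wall \cite{Wa}.

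\section{Proof of Theorem A}

\subsection{Models.}\label{models}
Let $a<b$ be regular values of a Morse function $f$, with exactly one critical point $x$ between them. We use the following classical facts \cite{JR,Pu,BNR}.
\begin{itemize}
\item If $x\in C_k\cup N_k$, then $H_*(M^b,M^a)$ is $\Z$ in degree $k$ and zero otherwise.
\item If $x\in N_k$, this group is the isomorphic image of $H_k(\{g\le b\},\{g\le a\})$. The level $f^{-1}(b)$ is obtained from $f^{-1}(a)$ by attaching a $k$-handle along its boundary.
\item If $x$ has type $D$, then $M^a$ is a deformation retract of $M^b$.
\item In all cases, $M^{f(x)}$ is a deformation retract of $M^b$.
\end{itemize}

Let $x$ be a generator of $K$, and suppose $e(x)=\sigma+\partial\tau$. Put $h(x)=\tau$ and $h=0$ on the other generators, and replace $e$ by $e-\partial h-h\partial$. We call this {\it correcting $e$ at $x$}. The new map sends $x$ to $\sigma$. It agrees with the old one on every subcomplex spanned by generators other than $x$.

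In the definition of a model, it suffices to treat one regular value in each gap between critical values. Indeed, by the last fact above, successive corrections then bring $e(x)$ into $S(M^{f(x)})$ for each generator $x\notin E$.

\medskip
\nd{\bf Proposition} (compare \cite{Pu,L2}). {\it Every Morse function has a model.}

\medskip
\nd{\bf Proof.} Suppose $K^a$ has been built, and let $x$ and $b$ be as above. If $x$ has type $N$, adjoin it as a generator of $E$. If $x$ is interior, choose a relative cycle $\sigma$ generating $H_*(M^b,M^a)$. After adding a chain of $M^a$ to $\sigma$, we have $\partial\sigma=e(y)$ for a cycle $y\in K^a$. Put $\partial x=y$ and $e(x)=\sigma$. In both cases the five lemma applies.

If $x$ has type $D$, then $K^a\to S(M^b)$ is a quasi-isomorphism. So there are $y\in K^a$ and $\sigma\in S(M^b)$ with $\partial(x+y)=0$ and $e(x+y)=\partial\sigma$. Adjoin $x$ and $x^+$, with $\partial x^+=x+y$ and $e(x^+)=\sigma$. The quotient $K^b/K^a$ is acyclic. \bull

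\subsection{Crossing boundary points with type $N$.}\label{collar}
${}$

\medskip
\nd{\bf Lemma.} {\it Let $f$ be a smooth extension of $g$, let $a$ be a regular value of $f$ and $g$, and let $b>a$. There is a smooth function $f'\ge f$, equal to $f$ on $M^a\cup\partial M$, such that on $\{a\le f'\le b\}$ the form $df'$ has no zero and all critical points of $g$ have type $N$.}

\medskip
\nd{\bf Proof.} Let $z\ge0$ vanish exactly on $\partial M$, with $dz\ne0$ there. Put $\theta(s)=\exp(-1/(s-a))$ for $s>a$, and $\theta(s)=0$ otherwise. Set $f'=f+\lambda\theta(f)z$ with $\lambda>0$. Then $df'$ is a positive multiple of $df+\kappa\,dz$, where
$$\kappa=\frac{\lambda\theta(f)}{1+\lambda\theta'(f)z}\le\frac{(f-a)^2}{z}.$$
Choose $z_0>0$, and then $\eta>0$, so small that on $\{a\le f\le a+\eta\}$ the forms $df,dz$ are independent where $z\le z_0$, and $\eta^2|dz|<z_0|df|$ everywhere. Then $df'\neq0$ on this set, for every $\lambda$.

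On $\{f\ge a+\eta,\ f'\le b\}$ we have $\lambda z\le(b-a)/\theta(a+\eta)$. So $z\to0$ and $\kappa\to\infty$ uniformly there as $\lambda\to\infty$. For large $\lambda$, both conclusions follow. \bull

\subsection{A handle in a given homology class.}\label{handle}
A {\it slab} is a compact cobordism $W$ from $V$ to $V'$ whose lateral boundary is a product $\partial V\times[0,1]$, possibly empty. Functions on a slab are Morse, have $V$ and $V'$ as regular extreme levels, and have no critical point on the lateral boundary.

The handle theory of \cite{Mi} applies to slabs, since all spheres and isotopies lie in the interior of the levels. The function can be kept fixed near $\partial W$. Indeed, the pseudo-gradient is unchanged on an invariant collar of the lateral boundary. There one interpolates between the old and new functions by a cut-off which is constant on orbits. We use Smale's theorem in the following form (\cite{Sm}; \cite{Mi}, Theorems 4.8 and 8.1, and the proof of Theorem 7.8).

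\begin{itemize}
\item[(S)] {\it Let $W,V,V'$ be simply connected, with $m=\dim W\ge6$, and suppose $H_i(W,V)=0$ for $i<l$. Any function on $W$ can be changed, away from $\partial W$, into one which is ordered by the index and has all its indices in $[\max(2,l),m-2]$. In particular, if $H_*(W,V)=0$, all critical points can be removed.}
\end{itemize}

\nd{\bf Lemma.} {\it Let $W,V,V'$ be simply connected, with $m\ge6$. Let $2\le k\le m-2$, assume $H_i(W,V)=0$ for $i\le k-2$, and let $\xi\in H_k(W,V)$. If $k=m-2$, assume also that some homomorphism $H_k(W,V)\to\Z$ sends $\xi$ to $1$.

Then any function on $W$ can be changed, away from $\partial W$, so that its lowest critical point has index $k$, the descending disk of this point represents $\xi$, and the level just above it is simply connected.}

\medskip
\nd{\bf Proof.} Apply (S) with $l=k-1$, and represent $\xi$ by a cycle $x$ of the Morse complex. If $k=m-2$, the vector $x$ is primitive by assumption. If $k\le m-3$, create a cancelling pair of indices $k,k+1$, and add to $x$ the boundary of the new point of index $k+1$. This makes $x$ primitive. Any basis of the chain group of degree $k\in[2,m-2]$ can be realized by handle slides (\cite{Mi}, Theorem 7.6). So we may assume that $x$ is a critical point, the lowest one of index $k$.

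If there are points of index $k-1$, then $k\ge3$. Since $\partial x=0$, the attaching sphere of $x$ has intersection number zero with each of their belt spheres. The level containing these spheres is simply connected, of dimension at least $5$. The Whitney trick (\cite{Mi}, Theorem 6.6) therefore makes the attaching sphere disjoint from the belt spheres, once the two cases of codimension $2$ are checked:
\begin{itemize}
\item if $k=3$, the complement of the belt spheres is the complement of some circles in $V$;
\item if $k=m-2$, the complement of the attaching sphere is the complement of a circle in the level above $x$.
\end{itemize}
Both complements are simply connected, as required. Now $x$ can be lowered below all other critical points (\cite{Mi}, Theorem 4.1), and its descending disk represents $\xi$.

Crossing a critical point of index in $[2,m-3]$ preserves the simple connectivity of a level. If $k\le m-3$, apply this starting from $V$. If $k=m-2$, apply it to the opposite function starting from $V'$. The points crossed then have index $2$ or $3$. \bull

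\subsection{Realization.}\label{real}
We prove part 1) of Theorem A, with the additional property that {\it all non-empty regular levels are simply connected}.

List the critical points of $g$ by increasing value, and put each $p^+$ right after $p$. Insert the elements of $C$ by increasing degree. Those of degree $k$ go after the points of index $<k$ and their companions, and before the points of index $\ge k$. By b), every initial segment of the list spans a subcomplex. The list has two further properties.
\begin{itemize}
\item[(i)] If $x\notin E$ has degree $k$, all later generators have degree at least $k-1$.
\item[(ii)] The differential $K_{n-1}\to K_{n-2}$ is zero. Indeed, $K_{n-1}$ is spanned by the maximum of $g$, and $E_{n-2}=0$.
\end{itemize}

We argue by induction along the list. Let $K'$ be spanned by an initial segment. Assume that we have a smooth extension $f$ of $g$, a regular value $a$, and a quasi-isomorphism $e:K\to S(M)$ extending the given map on $E$, such that:
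\begin{itemize}
\item the critical points of $f$ in $M^a$ are those prescribed by $K'$;
\item $e$ maps $K'$ quasi-isomorphically to $S(M^a)$;
\item $V=f^{-1}(a)$ is simply connected.
\end{itemize}
Then $H_*(M,M^a)\cong H_*(K/K')$. We start with $K'=0$ and $M^a=V=\emptyset$. The steps below change neither $f|M^a$, nor the set $M^a$, nor $e|K'$.

Two remarks will be used. First, a slab of $M$ lying between two simply connected separating hypersurfaces is simply connected, by van Kampen's theorem. Second, suppose its lateral boundary is $\{a\le g\le b\}$ and a function extending $g$ is given near its ends, with these as regular levels $a$ and $b$. A partition of unity and a small perturbation extend this to a function on the slab, equal to $g$ on the lateral boundary.

\medskip
\nd{\it Step 1: the next generator is a point $p$ of type $N$.} Apply Lemma \ref{collar}, with $b$ slightly larger than $g(p)$. By \ref{models} and the five lemma, $e$ maps $K'+\Z p$ quasi-isomorphically to $S(M^b)$. If $p$ is the minimum, the new level is a disk. Otherwise it is $V$ with a handle of index at least $2$ attached.

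\medskip
\nd{\it Step 2: the next generator is $x\notin E$, of degree $k\in[2,n-2]$.} Choose $b>a$ so that $g$ has no critical value in $[a,b]$. The manifold $\{g\ge b\}$ is simply connected, because $-g$ has a single minimum and no point of index $1$. Push it slightly into $M$, keeping its boundary fixed, to get a hypersurface $V'$ transverse to $\partial M$. Let $W$ be the slab between $V$ and $V'$, and choose $f$ above the level $a$ so that $W=\{a\le f\le b\}$. Then
$$H_*(W,V)\cong H_*(M,M^a)\cong H_*(K/K').$$

Let $\xi$ be the class of $x$. Lemma \ref{handle} applies by (i). When $k=n-2$, the required homomorphism is the coefficient of $x$, which is defined on homology by (ii). We get a critical point of index $k$; let $a'$ be a regular value just above it. The chain $e(x)$ is the sum of its descending disk, a chain of $M^a$, and a boundary. After a correction at $x$, the map $e$ sends $K'+\Z x$ quasi-isomorphically to $S(M^{a'})$.

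\medskip
\nd{\it Step 3: the next generators are $p,p^+$, where $p$ has index $k\in[2,n-3]$.} First cross $p$ as in Step 1, giving it the wrong type. Then realize $p^+$ by an interior point as in Step 2. We reach a simply connected level $f^{-1}(b)$, and $e$ maps $K'+\Z p+\Z p^+$ quasi-isomorphically to $S(M^b)$. By b),
$$H_*(M^b,M^a)=0.$$

We now change $f$ between the levels $a$ and $b$. Choose $c$ with $a<c<g(p)$, and apply Lemma \ref{collar} to $-f$ and the values $-b<-c$. This gives $f'\le f$, equal to $f$ on $\{f\ge b\}\cup\partial M$. Its only critical point in $\{c\le f'\le b\}$ is $p$, now of type $D$.

The level $V'=\{f'=c\}$ is disjoint from $M^a$. It is obtained from $f^{-1}(b)$ by attaching a handle of index $n-1-k\ge2$, so it is simply connected. Let $W$ be the slab between $V$ and $V'$. Since $p$ has type $D$, the set $M^a\cup W=\{f'\le c\}$ is a deformation retract of $M^b$. Hence $H_*(W,V)=0$. By (S), we can join $f|M^a$ to $f'|\{f'\ge c\}$ across $W$ without critical points. The sets $M^a$ and $M^b$ are unchanged, and $p$ is the only critical point between them.

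\medskip
\nd{\it Step 4: only the maximum $p$ and its companion remain.} Then $H_*(M,M^a)=0$. Near $p$, extend $g$ by a function with a local maximum of type $D$. A level slightly below $g(p)$ is a disk $V'$, which cuts off a half-ball. By (S), the slab between $V$ and $V'$ can be filled without critical points.

\medskip
We have built a function $f$ with model $K$, with $f|\partial M=g$, and with the prescribed types. Let $\tilde f$ represent the given germ. Since the types agree, the differential of $f_t=(1-t)f+t\tilde f$ has no zero near $\partial M$. The vector field
$$-(\tilde f-f)\,\nabla f_t/|\nabla f_t|^2$$
vanishes on $\partial M$. Cut it off away from the boundary and integrate. This gives an isotopy $\varphi_t$ of $M$ which fixes $\partial M$, with $f_t\circ\varphi_t=f$ near $\partial M$. The function $f\circ\varphi_1^{-1}$ is the required extension. \bull

\subsection{The extreme degrees.}
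We prove part 2). Necessity follows from Proposition \ref{models}. For sufficiency, we remove from $C$ pairs of elements of consecutive degrees, until all degrees lie in $[2,n-2]$. Part 1) then applies, and births in the interior restore the removed pairs.

Suppose that $X$ is a direct summand of $\Z C_k$ on which the $C_{k-1}$-component of $\partial$ is split injective. The quotient $\bar K=K/(X\oplus\partial X)$ is free. It has a basis as in a), in which $C$ has lost ${\rm rank}\,X$ elements in each of the degrees $k$ and $k-1$. The projection has acyclic kernel and $\bar K/E$ is free. So the projection has a chain section equal to the identity on $E$, and c) holds for $\bar K$. We use this operation four times.

In degrees $\le2$, the complex $K/E$ is spanned by elements of $C$, and $H_0(K/E)=H_1(K/E)=0$. So we can remove all of $C_0$, and then all of $C_1$. Condition b) persists, because each $\partial p^+$ has degree at least $2$.

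Let $p$ be the maximum of $g$. After adding multiples of $p^+$ to the elements of $C_n$, we have $\partial C_n\subset\Z C_{n-1}$. In degrees $\ge n-2$, the complex $K^N$ is spanned by elements of $C$. Moreover, $H^n(M)=0$ and $H^{n-1}(M)\cong H_1(M,\partial M)=0$. So we can take $X=\Z C_n$, and then $X=\Z C_{n-1}$. In both cases $\partial X$ involves no generator of $E$, so b) persists. This ends the proof of Theorem A. \bull

\subsection{Proof of Corollary A.}\label{cor}
The arithmetic step is a stable range argument of a familiar kind.

\medskip
\nd{\bf Lemma.} {\it Let $G$ be a finitely generated abelian group, let $\phi:\Z^r\to G$ and $\gamma:\Z^r\to\Z^s$ be homomorphisms, and let $c\ge0$. Denote reduction modulo $\ell$ by a subscript. Assume that, for every prime $\ell$,
$$\dim\bigl((G/\ell G)/\phi_\ell(\ker\gamma_\ell)\bigr)\le c+{\rm rank}\,\gamma_\ell .$$
Assume also that $c\ge1$, or that the greatest common divisor of the entries of $\gamma$ is $0$ or $1$. Then there is $\psi:\Z^s\to G$ such that the cokernel of $\phi+\psi\gamma$ is generated by $c$ elements.}

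\medskip
\nd{\bf Proof.} Put $\gamma$ in Smith form, with invariants $a_1|a_2|\cdots|a_r$, zeros included. Let $x_i$ be the image under $\phi$ of the $i$-th basis vector. Choosing $\psi$ amounts to changing each $x_i$ by an element of $a_iG$. We choose $x_r,\dots,x_1$ in this order, and put $G_i=G/\langle x_{i+1},\dots,x_r\rangle$.

We can arrange that $x_i\ne0$ in $G_i/\ell G_i$ for every prime $\ell\nmid a_i$ such that $\dim G_i/\ell G_i\ge2$. There is nothing to do if $a_i=0$. Otherwise, write $G_i=\Z/e_1\oplus\Z/e_2\oplus\cdots$ with $e_{j+1}|e_j$, so that the primes concerned divide $e_1$ and $e_2$. Lift the first two coordinates of $x_i$ to integers $u,v$. Change $u$ modulo $a_i$ to make it non-zero. By the Chinese remainder theorem, change $v$ modulo $a_i$ to make it prime to each prime factor of $u$ not dividing $a_i$. This gives the claim.

Fix $\ell$, and let $\rho={\rm rank}\,\gamma_\ell$. For $i>\rho$, the class of $x_i$ modulo $\ell$ is unchanged, so $\dim G_\rho/\ell G_\rho\le c+\rho$. Each of the remaining $\rho$ steps lowers this dimension by one, as long as it is at least $2$. Thus $\dim G_0/\ell G_0\le\max(c,1)$ for all $\ell$, which settles the case $c\ge1$.

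If $\gamma=0$, the conclusion is immediate. If $c=0$ and $a_1=1$, the same count shows that $G_1$ is cyclic. Then $x_1$ can be chosen freely, and we take a generator. \bull

The necessity of \eqref{ineq} is seen in $K^N\otimes\F_\ell$. There, the boundaries of degree $k$ form a space of dimension $r_k(\ell)$, and the cycles counted by $\nu_k(\ell)$ inject into it.

For sufficiency, we build an algebraic extension. Given a chain map $e:K'\to S(M)$, denote by $H_*(M,K')$ the homology of its cone. A class of degree $k$ is represented by a pair $(y,\sigma)$, where $y\in K'_{k-1}$ is a cycle and $\partial\sigma=e(y)$. The null pairs are those of the form $(\partial w,e(w)+\partial\tau)$. {\it Attaching a generator} $x$ along the class means setting $\partial x=y$ and $e(x)=\sigma$. This divides $H_k(M,K')$ by that class, and leaves the lower groups unchanged.

Assume that we have built a complex $K'$ with $H_i(M,K')=0$ for $i<k$. Its generators are the elements of $N_i$, $C_i$ and $D_i$ for $i<k$, together with their companions. They all have degree less than $k$. Put $G=H_k(M,K')$.

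For $d\in D_k$, the pair $(\partial d,e(d))$ has degree $k-1$, so it is null. Hence there are $y_d\in K'_{k-1}$ and $\sigma_d$ with
$$\partial(d+y_d)=0,\qquad\partial\sigma_d=e(d+y_d).$$
Adjoin $d$ and $d^+$, with $\partial d^+=d+y_d$ and $e(d^+)=\sigma_d$. Condition b) holds because the germ is well ordered. The homology of the cone does not change.

Now let $p\in N_k$, and write $\partial p=v_p+\sum_d\gamma_{dp}\,d$ with $v_p\in\Z N_{k-1}$. The class of $(\partial p,e(p))$ is
$$\phi(p)=\Bigl[v_p-\sum_d\gamma_{dp}\,y_d,\ \ e(p)-\sum_d\gamma_{dp}\,\sigma_d\Bigr]\in G .$$
We are free to add to $(y_d,\sigma_d)$ any pair representing a class of $G$. So $\phi$ can be replaced by $\phi+\psi\gamma_k$, for any $\psi:\Z D_k\to G$.

Let us check the hypothesis of the lemma for $\gamma=\gamma_k$. Since the lower groups vanish, $G/\ell G=H_k(M,K';\F_\ell)$. The exact sequence of the cone and the Euler characteristic of $K'$ give
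$$\dim G/\ell G=\dim H_k(M;\F_\ell)+r_{k-1}(\ell)=c_k+|N_k|-r_k(\ell).$$
For $x\in\ker\gamma_\ell$, we have $\phi_\ell(x)=[\partial x,e(x)]$. As $K'_k=0$, this class vanishes exactly when $\partial x=0$ and $e(x)$ bounds modulo $\ell$. So $\phi_\ell(\ker\gamma_\ell)$ has dimension $|N_k|-{\rm rank}\,\gamma_\ell-\nu_k(\ell)$. Its codimension is
$$c_k+{\rm rank}\,\gamma_\ell-\bigl(r_k(\ell)-\nu_k(\ell)\bigr)\le c_k+{\rm rank}\,\gamma_\ell .$$
By the lemma, we may assume that $G$ is generated by $\phi(N_k)$ and $c_k$ further classes. Adjoin $N_k$, and attach $c_k$ generators along these classes. This completes the inductive step.

After the step $k=n$, the cone has homology only in degree $n+1$, where it is free of rank $r_n(\ell)=0$. So we have an algebraic extension, and Theorem A applies.

Finally, adding $1$ to both $c_k$ and $c_{k+1}$ preserves \eqref{ineq}. The block $\gamma_k$ vanishes unless $3\le k\le n-3$. So the proviso can be met by adding at most $\lceil(n-5)/2\rceil$ pairs, that is, at most $n-4$ points. \bull

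\section{Proof of Theorem B and complements}

\subsection{The inequalities.}\label{nec}
Let $K$ be a model of $f$. Each $L_j$ is a homology group of one of the complexes $K^D$, $K^N$, $E$. The corresponding chain group has rank $m_j+m_{j+1}$. If $s_j$ is the rank of the differential arriving in that group, then
\begin{equation}\label{ranks}
m_j+m_{j+1}=b_j+s_j+s_{j-3},\qquad s_j\ge\tau_j,
\end{equation}
and $s_j=0$ for $j<-1$. Subtracting \eqref{mu} gives
$$(1+T^{-1})(\mathcal M_f-\mathcal P)=(1+T^3)\sum_j(s_j-\tau_j)T^j.$$
This is the identity of Theorem B, with $Q=\sum_j(s_j-\tau_j)T^{j+1}$.

\subsection{A minimal function.}\label{minimal}
${}$

\medskip
\nd{\bf Proposition.} {\it The $\mu_j$ are non-negative. There is a Morse function $f$ with $\mathcal M_f=\mathcal P$, all of whose non-empty levels are connected and meet $\partial M$.}

\medskip
\nd{\bf Proof.} We first build a pair of free complexes and a map $e:(K,E)\to(S(M),S(\partial M))$, starting from zero. At each stage, consider the cones of the three maps
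$$K/E\to S(M)/S(\partial M),\qquad K\to S(M),\qquad E\to S(\partial M).$$
Number their homology groups $\Lambda_j$ in the same way as the $L_j$. They form an exact sequence $\cdots\to\Lambda_j\to\Lambda_{j-1}\to\cdots$. A {\it cell of weight $j$} is attached along $\lambda\in\Lambda_j$ as follows.
\begin{itemize}
\item If $j=3k$, attach to $K$ a generator of degree $k$, as in \ref{cor}. It belongs to $C$.
\item If $j=3k+1$, attach to $E$ a generator of degree $k$. It has type $N$.
\item If $j=3k+2$, represent $\lambda$ by $y\in K_k$ and $\sigma\in S_{k+1}(M)$, with $\partial y\in E$ and $\partial\sigma-e(y)\in S(\partial M)$. Adjoin $p$ to $E$, with type $D$, and adjoin $p^+$ to $K$. Set
$$\partial p=-\partial y,\quad e(p)=\partial\sigma-e(y),\quad\partial p^+=p+y,\quad e(p^+)=\sigma.$$
\end{itemize}
In each case, $\Lambda_j$ is divided by $\lambda$ and $\Lambda_{j-1}$ by the image of $\lambda$. The groups $\Lambda_i$ with $i<j-1$ are unchanged.

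Write ${\rm gen}\,G$ for the least number of generators of a group $G$. Assume that $\mu_i$ cells of weight $i$ have been attached for each $i<j$, in such a way that
$$\Lambda_i=0\quad(i<j-1),\qquad{\rm gen}\,\Lambda_{j-1}=\mu_j .$$
This holds for $j=0$. Let $Y$ be that one of $K^D$, $K^N$, $E$ which corresponds to $L_j$, with its chain groups numbered like the $L_i$. It vanishes at the places $i\ge j$, and has rank $\mu_i+\mu_{i+1}$ at the places $i=j-3,j-6,\dots$. Its homology is $L_i$ for $i\le j-6$. Its homology at the place $j-3$ is the free group $Z$ of cycles, and there is an exact sequence
$$0\to L_j\to\Lambda_j\to Z\to L_{j-3}\to0 .$$
By the Euler characteristic and \eqref{mu}, the kernel of $Z\to L_{j-3}$ has rank
$$\sum_{l\ge1}(-1)^{l-1}\bigl(\tau_{j-3l}+\tau_{j-3l-3}\bigr)=\tau_{j-3}.$$
Therefore $\Lambda_j\cong L_j\oplus\Z^{\tau_{j-3}}$, and ${\rm gen}\,\Lambda_j=\mu_j+\mu_{j+1}$.

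Since $\Lambda_{j-2}=0$, the map $\Lambda_j\to\Lambda_{j-1}$ is onto. In particular $\mu_{j+1}\ge0$. Choose a surjection $\Z^{\mu_j+\mu_{j+1}}\to\Lambda_j$, and apply the elementary divisor theorem to the kernel of the composite map to $\Lambda_{j-1}$. This gives a basis whose first $\mu_j$ vectors map to generators of $\Lambda_{j-1}$. Attach cells of weight $j$ along their images in $\Lambda_j$. The group $\Lambda_{j-1}$ is killed. The new $\Lambda_j$ is generated by $\mu_{j+1}$ elements, and not by fewer, since the old one needed $\mu_j+\mu_{j+1}$. The induction proceeds.

By simple connectivity and duality, $L_j=0$ and $L_{j-3}$ is torsion free for
$$j\in\{2,3,4,\,3n-5,3n-4,3n-3\}\quad\text{and for }j\ge3n.$$
By \eqref{mu} and non-negativity, $\mu_1=\mu_{3n-1}=1$, and all other cells have weight in $[6,3n-6]$. So the process stops, with all $\Lambda_j$ equal to zero. The set $C$ has degrees in $[2,n-2]$. The complex $E$ has one generator of degree $0$, of type $N$, and one of degree $n-1$, of type $D$. Its other generators have degrees in $[2,n-3]$.

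Next we realize $(E,e)$ by a function $g$ on $\partial M$, which has dimension $n-1\ge6$. Choose two disjoint disks, to contain the minimum and the maximum. Correct $e$ at the generator of degree $0$, so that its image is carried by the minimum. Take the intermediate generators in their order of attachment. For each one, argue as in Step 2 of \ref{real}: apply Lemma \ref{handle} to the cobordism between the current level and the top disk, and then correct $e$. The relative homology of this cobordism is computed by the remaining generators, the top one excluded. In degree $n-3$, the extra hypothesis of the lemma holds because $E_{n-2}=0$. The last cobordism is acyclic, so (S) fills it without critical points. The homotopies used to correct $e$ take values in $S(\partial M)$, and we extend them by zero to the other generators of $K$.

Extend $g$ to a germ having the prescribed types. This germ is well ordered, and $K$ is an algebraic extension of it. By \ref{real}, $K$ is a model of a function $f$ whose regular levels are connected and whose extrema lie on $\partial M$. A critical level is a limit of nearby regular levels, so it is connected too. \bull

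\subsection{Elementary moves.}\label{moves}
The change of type below appears in \cite{MVS} and \cite{L1}. For the splitting of an interior point, see \cite{JR} and \cite{BNR}. We include proofs in order to record the weights.

\medskip
\nd{\bf Lemma.} {\it Let $f$ be a Morse function.

{\rm 1)} For $1\le j\le3n-2$, one can create two critical points of weights $j-1$ and $j+2$.

{\rm 2)} A boundary critical point of weight $j$ can be replaced by two critical points of weights $j-1$ and $j+1$.

{\rm 3)} The same holds for an interior point of index $k\in[1,n-1]$ whose level is connected and meets $\partial M$.}

\medskip
\nd{\bf Proof.} Below, $\omega$ is a cut-off function with small support, equal to $1$ near the origin. The number $\delta>0$ is small with respect to $\omega$.

1) The two points have the same kind and consecutive indices. In the interior this is the usual birth. Near a regular boundary point, choose coordinates $(y,z)$, with $z\ge0$, in which $f={\rm const}+y_1\pm z$. Either sign is available. Take a compactly supported $\beta$ such that $y_1+\beta(y)$ has just the desired pair of critical points, and add $\delta\beta(y/\delta)\omega(z)$ to $f$. The derivative $\partial_zf$ keeps its sign, which determines the type.

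2) For a point of $N_k$, write $f={\rm const}+q(y)+z$, where $q$ is a quadratic form of index $k$. Take $\beta$ with compact support in $[0,\infty)$, such that $\beta(0)=0$, $\beta'(0)>1$, and $\beta'=1$ at a single point, where $\beta''<0$. Subtract $\delta\omega(y)\beta(z/\delta)$ from $f$. The derivative in $y$ still vanishes only for $y=0$. So the point moves to $D_{k+1}$, and one point of $C_k$ appears. For type $D$, apply this to $-f$.

3) Assume that the critical value is $0$. Join the point to $\partial M$ by an embedded arc in its level, radial in a Morse chart and transverse to $\partial M$ at its end. Choose the chart so that $f=st+q(w)$, where $q$ has index $k-1$ on $\R^{n-2}$ and the arc follows the positive $s$-axis. Extend $s$ and $w$ along the arc so that $(s,f,w)$ are coordinates for $s>0$, and $\partial M$ is given by $s=1$. Put $t=(f-q(w))/s$. Then $f=st+q(w)$ on a neighborhood $\{-\eta\le s\le1,\ |t|,|w|\le\eta\}$ of the whole arc.

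Choose a compactly supported $\beta$, with $0\le\beta<1+\eta$ and $\beta(0)>1$, such that $t(1-\beta(t))$ has exactly two critical points. We ask for a non-degenerate maximum at some $t<0$, and a non-degenerate minimum at some $t>0$. Remove from $M$ the set
$$\{s>1-\omega(w)\beta(t/\delta)\}.$$
What remains is diffeomorphic to $M$, and it no longer contains the critical point. On the new boundary,
$$f=t\bigl(1-\omega(w)\beta(t/\delta)\bigr)+q(w).$$
For small $\delta$, the critical points of this function have $w=0$. There is one of index $k$ with $t<0$, and one of index $k-1$ with $t>0$. The vector $\partial_s$ points outwards and $\partial_sf=t$. So these points belong to $N_k$ and $D_k$ respectively. \bull

\subsection{End of the proof.}
Let $\mathcal M$ be as in Theorem B, and start from the function of \ref{minimal}. At each stage we have
$$\mathcal M-\mathcal M_f=\sum_{j=1}^{3n-1}R_j\,(T^{j-1}-T^j+T^{j+1}),\qquad R_j\ge0 .$$
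Move 1) lowers both $R_j$ and $R_{j+1}$ by one. Moves 2) and 3) lower $R_j$ by one. Since $\mathcal M$ has non-negative coefficients,
\begin{equation}\label{pos}
R_j\le m_j+R_{j-1}+R_{j+1}.
\end{equation}

First apply move 3) to $\min(R_{3k},m_{3k})$ points of $C_k$, for every $k$. These moves can be made simultaneously, since the arcs lie in distinct levels. Wherever $R_{3k}$ is still positive, we now have $m_{3k}=0$, so $R_{3k}\le R_{3k-1}+R_{3k+1}$ by \eqref{pos}. Move 1), with $j=3k-1$ or $j=3k$, then brings every $R_{3k}$ to zero.

Next use move 1) with $j=3k+1$, until one of $R_{3k+1},R_{3k+2}$ vanishes. Now every $j$ with $R_j>0$ is a boundary weight, and $R_{j-1}=R_{j+1}=0$. By \eqref{pos}, $R_j\le m_j$. So move 2) brings all the $R_j$ to zero, and Theorem B is proved. \bull

For Corollary B, let numbers $m_j$ be given, and define $s_j$ by the equality in \eqref{ranks}. Let $\tau_j(\ell)=\dim({\rm Tors}\,L_j\otimes\F_\ell)$. By the universal coefficient theorem, the three families of Morse relations over $\F_\ell$ say that $s_j\ge\tau_j(\ell)$ for all $j$, and that $s_j=0$ for large $j$. Since $\tau_j=\max_\ell\tau_j(\ell)$, these relations together are the condition of Theorem B. The other two assertions follow from \eqref{mu}, \eqref{ranks}, and the equality $\mathcal M_f(1)=\mathcal P(1)+Q(1)$. \bull

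\subsection{Two examples.}\label{examples}
The relations for $\partial M$ cannot be omitted from Corollary B. On $M=S^k\times D^k$, with $k\ge4$, consider one point in each of $N_0$, $C_k$ and $D_{2k}$. These numbers satisfy the absolute and relative inequalities of \cite{L1}. But they would give a Morse function with two critical points on $S^k\times S^{k-1}$.

The proviso in Corollary A is needed because of the congruence found by Seigneur \cite{Se}. On the boundary of a ball of dimension $n\ge7$, take a well ordered germ with four critical points besides the extrema. They are $p,d$ of index $2$ and $p',d'$ of index $3$, where $p,p'$ have type $N$ and $d,d'$ have type $D$. By handle slides we may arrange that
$$\partial p'=2p+5d,\qquad\partial d'=p+3d .$$
The relations \eqref{ineq} hold with all $c_k=0$. In an algebraic extension with $C=\emptyset$, we would have $\partial d^+=d+tp$ for some integer $t$. Then $\partial p'=(2-5t)p$ in $K^N$, so that $H_2(K^N)\neq0$. Hence every extension of this germ has an interior critical point.

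\begin{thebibliography}{99}

\bibitem{AL} H. Abbaspour, F. Laudenbach, {\it Morse complexes and multiplicative structures}, arXiv:1810.09105.

\bibitem{A} V. I. Arnold, {\it Arnold's problems}, Springer and Phasis, 2004.

\bibitem{Ba} S. Barannikov, {\it The framed Morse complex and its invariants}, Adv. Soviet Math. 21 (1994), 93--115.

\bibitem{BL} S. Blank, F. Laudenbach, {\it Extension \`a une vari\'et\'e de dimension 2 d'un germe de fonction donn\'e le long du bord}, C. R. Acad. Sci. Paris 270 (1970), 1663--1665.

\bibitem{BNR} M. Borodzik, A. N\'emethi, A. Ranicki, {\it Morse theory for manifolds with boundary}, Algebr. Geom. Topol. 16 (2016), 971--1023.

\bibitem{Cu} C. Curley, {\it Non-singular extensions of Morse functions}, Topology 16 (1977), 89--97.

\bibitem{Ha} B. Hajduk, {\it Minimal $m$-functions}, Fund. Math. 111 (1981), 179--200.

\bibitem{JR} A. Jankowski, R. Rubinsztein, {\it Functions with non-degenerate critical points on manifolds with boundary}, Comment. Math. Prace Mat. 16 (1972), 99--112.

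\bibitem{L1} F. Laudenbach, {\it A Morse complex on manifolds with boundary}, Geom. Dedicata 153 (2011), 47--57; arXiv:1003.5077.

\bibitem{L2} F. Laudenbach, {\it The Poincar\'e-Lefschetz pairing viewed on Morse complexes}, arXiv:2001.07439.

\bibitem{Mi} J. Milnor, {\it Lectures on the $h$-cobordism theorem}, Princeton Univ. Press, 1965.

\bibitem{MVS} M. Morse, G. B. Van Schaack, {\it The critical point theory under general boundary conditions}, Ann. of Math. 35 (1934), 545--571.

\bibitem{Pi} E. Pitcher, {\it Inequalities of critical point theory}, Bull. Amer. Math. Soc. 64 (1958), 1--30.

\bibitem{Pu} P. Pushkar, {\it Morse theory on manifolds with boundary I. Strong Morse function, cellular structures and algebraic simplification of cellular differential}, arXiv:1912.06437.

\bibitem{Se} V. Seigneur, {\it Extending functions from a neighborhood of the sphere to the ball}, arXiv:1805.06840.

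\bibitem{Sm} S. Smale, {\it On the structure of manifolds}, Amer. J. Math. 84 (1962), 387--399.

\bibitem{Wa} C. T. C. Wall, {\it Finiteness conditions for CW-complexes}, Ann. of Math. 81 (1965), 56--69.

\end{thebibliography}

\end{document}
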